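\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\let\scr\mathscr
\let\ca\mathcal
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\RR{\mathbb{R}}
\def\Am{\mathbb{A}}
\def\dd{\,{\rm d}}
\def\e{{\rm e}}
\def\ind#1{\chi_{\{#1\}}}
\def\head#1{\bigskip\noindent{\it #1}}
\def\qed{\hfill$\square$\bigskip}

\begin{document}
\title{Hypotheses Testing:\\ Poisson Versus All Self-Exciting Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We test whether a sequence of events is a homogeneous Poisson process of
unknown intensity. The alternative contains every point process, started from
the empty history, whose intensity is never lowered by additional past events.
No linearity, smoothness, mixing or bound on the memory is assumed, and the
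events may carry arbitrary marks. We show that this whole class can be tested
uniformly. If $n$ events are observed and the departure from the hypothesis is
measured by the Gini index of the intensity, then the minimax separation rate
is $n^{-1/4}$. We find the exact asymptotic maximin power and one explicit test
which attains it. The same statistic gives an upper confidence bound for the
departure from the Poisson model, valid uniformly over the class.
\end{abstract}

\section{Introduction}

Suppose that events are recorded at times $t_1<\dots<t_n$ of an interval
$[0,T]$. Their law is described by the intensity $\lambda_t$, the conditional
rate of events at time $t$ given the past. For a homogeneous Poisson process
$\lambda_t$ is constant. The process is {\sl self-exciting} if $\lambda_t$ is a
nondecreasing function of the set of earlier events (see Kwieci\'nski and
Szekli (1996)). The best known example is the linear model of Hawkes (1971),
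\begin{equation}\label{hawkes}
\lambda_t=\mu+\sum_{t_i<t}g(t-t_i),\qquad g\geq0 .
\end{equation}
But the question whether events trigger further events does not refer to any
particular model, and one would like to answer it without choosing one.

Optimal tests of the Poisson hypothesis go back to Davies (1977), who treated
one-parameter alternatives. For the model \eqref{hawkes} with known $\mu$,
Dachian and Kutoyants (2006) proved that the score test is locally
asymptotically uniformly most powerful when the shape of $g$ is known. For
unknown $g$ of bounded support they proved a maximin property of the test based
on the number of events, and they asked for optimal tests against wider
classes. Their counting test detects an increase of the mean, so it is not
available when $\mu$ is unknown.

Later work also restricts the form of the alternative, or considers one
alternative at a time. Lotz (2024) studies parametric multivariate Hawkes
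processes. Minimax rates over smoothness classes are due to Ingster and
Kutoyants (2007) and Fromont, Laurent and Reynaud-Bouret (2011) for
inhomogeneous Poisson processes, and to Sansonnet and Tuleau-Malot (2015) for a
linear interaction model. Kling and Vetter (2024) and Baars, Can and Laeven
(2025) construct goodness-of-fit tests. Herrera-Mar\'{\i}n (2026) finds the
minimax rate of estimation of $\int g$ for stationary linear processes with
completely monotone kernels and a given tail bound, using the dispersion method
of Hardiman and Bouchaud (2014). To our knowledge, no test was known to be
uniformly consistent against general self-excitation, at any rate.

In this work we solve the problem for {\sl all} self-exciting processes
observed from their start. We measure the departure from the hypothesis by the
Gini index $G_T$ of the intensity, a normalized $L^1$ distance from constancy.
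We construct a test of asymptotic size $\varepsilon$ whose power against
$G_T\geq r\,n^{-1/4}$ is asymptotically at least
$$
\Pb\{\zeta>z_\varepsilon-r\},
$$
uniformly over the class. Here and below $\zeta\sim\ca N(0,1)$ and
$\Pb\{\zeta>z_\varepsilon\}=\varepsilon$. We then prove that no test does
better, even if the intensity under the hypothesis is known and the alternative
is known to have the form \eqref{hawkes} with bounded $g$. Thus the passage from
linear to arbitrary excitation costs nothing, not even in the constant. The
result covers marked processes, and hence networks of mutually exciting
processes of any size. It also gives a meaning to acceptance: the test statistic
bounds from above how well anyone could have predicted the events.

It is an old principle that, under positive dependence, covariances control the
distance from independence; see Newman (1980) and Barbour, Holst and Janson
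(1992). Rubinfeld and Servedio (2009) used a related idea to test uniformity of
a monotone distribution from independent samples. We borrow this principle. It
does not suffice here, because there is only one trajectory, it need not be
mixing, and slow excitation leaves no visible trace in the covariances. We bound
the slow part by comparing each piece of the trajectory with its beginning,
where there was no past to excite it. The two sources of information balance at
the time scale $T/\sqrt n$, which explains the rate.

\section{Preliminaries}

The $i$-th event carries a mark $a_i$ in a standard Borel probability space
$(\Am,m)$. For an unmarked process $\Am$ is one point. A {\sl history} is a
finite set $\omega\subset[0,\infty)\times\Am$ of pairs (age, mark). A {\sl
self-exciting rule} is a measurable function $F(\omega,a)\geq0$ such that
\begin{equation}\label{mono}
\omega\subset\omega'\quad\Longrightarrow\quad F(\omega,a)\leq F(\omega',a).
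\end{equation}
Under $\Pb_F$ there are no events before time $0$, and the intensity with
respect to ${\rm d}t\,m({\rm d}a)$ is
$$
\lambda_t(a)=F\bigl(\{(t-t_i,a_i):\ t_i<t\},\,a\bigr).
$$
For an interval $I$, let $X(I)$ be the number of events with $t_i\in I$, and put
$$
\Lambda(I)=\int_I\int_\Am\lambda_t(a)\,m({\rm d}a)\dd t,\qquad
M(I)=X(I)-\Lambda(I).
$$
For $I=[0,t]$ we write $X_t,\Lambda_t,M_t$. We denote by $\scr F_T$ the class of
all self-exciting rules which do not explode on $[0,T]$, i.e., for which $X_T$
and $\Lambda_T$ are a.s.\ finite.

\head{Example 1.} Condition \eqref{mono} holds for the processes \eqref{hawkes}
with any locally integrable $g\geq0$, subcritical or not, and for their
space-time and multivariate versions. It holds for
$\lambda_t=\varphi\bigl(\sum g(t-t_i)\bigr)$ with any nondecreasing
$\varphi\geq0$. It also holds if the intensity rises whenever the past contains
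one of an arbitrary family of patterns.

\bigskip
The {\sl Gini index} of the intensity is the random variable
$$
G_T=\frac1{2T\Lambda_T}\int_0^T\!\!\int_0^T\|\lambda_t-\lambda_s\|_{L^1(m)}
\dd s\dd t\in[0,1]
$$
(with $0/0=0$). It vanishes exactly when $\lambda_t$ is a.e.\ constant in $t$.
If $\bar\lambda=T^{-1}\int_0^T\lambda_t\dd t$, then the Jensen and triangle
inequalities give
$$
D_T\leq G_T\leq2D_T,\qquad
D_T=\frac1{2\Lambda_T}\int_0^T\|\lambda_t-\bar\lambda\|_{L^1(m)}\dd t .
$$
Without marks, $D_T=\sup_B\{\Lambda(B)/\Lambda_T-|B|/T\}$. This is the largest
possible excess of the share of predicted events over the share of time under
alarm, events being counted by their compensator. In earthquake prediction
$D_T$ is the best skill in the error diagram of Molchan (1997), and $G_T$
corresponds to the area score of Zechar and Jordan (2008).

We shall use three groups of known facts.

\head{Thinning.} Let $\Pi$ be a Poisson process on $\RR_+\times\Am\times\RR_+$
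with intensity ${\rm d}z={\rm d}t\,m({\rm d}a)\dd y$. The observed process is
obtained by accepting the points $z=(t,a,y)$ of $\Pi$ with $y<\lambda_t(a)$
(Br\'emaud and Massouli\'e (1996)). For bounded $F$ this is a finite recursion,
which can be started from any history. By \eqref{mono} and induction over the
points, enlarging $\Pi$ or the initial history can only enlarge the accepted set
and the intensity (cf.\ Kwieci\'nski and Szekli (1996)).

\head{Poisson functionals.} Put $\nabla_z\xi=\xi(\Pi+\delta_z)-\xi(\Pi)$ and let
$\Pi_t$ be the part of $\Pi$ before time $t$. For square integrable $\xi$,
\begin{equation}\label{var}
\Ex\|\xi-\Ex\xi\|^2=\Ex\int\bigl\|\Ex[\nabla_z\xi\,|\,\Pi_t]\bigr\|^2\dd z,
\qquad z=(t,a,y),
\end{equation}
and two increasing square integrable functionals have nonnegative covariance
(Harris inequality). See Last and Penrose (2011), Theorems 1.5 and 1.4. Summing
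over coordinates extends \eqref{var} from real $\xi$ to $\xi$ with values in a
separable Hilbert space. We also use the Mecke formula
$\Ex\sum_{z\in\Pi}h(z,\Pi)=\int\Ex\,h(z,\Pi+\delta_z)\dd z$.

\head{Martingales.} A martingale starting at $0$, with jumps bounded by $1$ and
predictable variation at most $b$, exceeds $x$ in absolute value with
probability at most $2\exp\{-x^2/(2b+x)\}$ (Bernstein inequality). Martingales
whose jumps tend to $0$ uniformly and whose predictable variations tend to $1$
in probability are asymptotically $\ca N(0,1)$ (Jacod and Shiryaev (2003),
Chapter VIII). Finally, a simple point process with continuous compensator is a
unit Poisson process run at the time $\Lambda_t$ (Daley and Vere-Jones (2003),
Section 7.4). Apply the Bernstein inequality to this Poisson process on
intervals with integer endpoints. We obtain an absolute constant $C_0$ and an
event $\ca M_T$ with the following properties. Its probability tends to $1$ as
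$T\to\infty$, uniformly over all such processes. On $\ca M_T$, the bound
$X_T\leq2T$ implies $\Lambda_T\leq3T$, and $\Lambda_T\leq3T$ implies
\begin{equation}\label{mod}
|M(I)|\leq C_0\left(\sqrt{\Lambda(I)\ln T}+\ln T\right)
\quad\text{for all intervals }I\subset[0,T].
\end{equation}

We write $x\lesssim y$ if $x\leq(\ln T)^Cy$ for all large $T$. Here and
elsewhere the constants $C$, and the meaning of ``large'', do not depend on $F$
or on the mark space.

\section{Monotone nonparametric alternative}

We observe the process on $[0,T]$ and test
\begin{eqnarray*}
&&\scr H_0:\qquad F(\omega,a)\ \text{does not depend on }\omega
\qquad(\text{Poisson process}),\\
&&\scr H_1:\qquad F\ \text{is any other rule in }\scr F_T .
\end{eqnarray*}
Put $n=X_T$ and, if $n\geq1$,
$$
c=\frac nT,\qquad L=\frac T{\sqrt n},\qquad Y(I)=X(I)-c\,|I| .
$$
Our statistics are
\begin{align*}
\Delta_T&=n^{-3/4}\Bigl[\,\sum_{i<j}\e^{-(t_j-t_i)/L}
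-\sqrt n\,\sum_i\bigl(1-\e^{-(T-t_i)/L}\bigr)\Bigr],\\
\Gamma_T&=\sup\bigl\{|Y(I)|:\ I\subset[0,T]\text{ an interval},\ |I|\leq L\bigr\},
\end{align*}
and the test is
$$
\hat\phi_T=\chi_{\{\Delta_T>z_\varepsilon\}\,\cup\,\{\Gamma_T>n^{1/4}\ln n\}}
$$
(with $\hat\phi_T=0$ if $n=0$). Up to normalization, $\Delta_T$ is the score
statistic of Dachian and Kutoyants for the kernel $\e^{-t/L}$, with the
intensity estimated by $c$. The scan statistic $\Gamma_T$ only removes gross
departures. The test uses neither the marks nor the unit of time.

\begin{theorem}\label{T1}
{\rm(i)} Under $\scr H_0$, if $\Ex X_T\to\infty$, then
$\Delta_T\Longrightarrow\ca N(0,1)$ and $\Ex\hat\phi_T\to\varepsilon$.

\noindent{\rm(ii)} For every real $x$,
\begin{multline*}
\limsup_{n_0\to\infty}\ \sup\ \Pb_F\Bigl\{n\geq n_0,\ \ \Gamma_T\leq n^{1/4}\ln n,\\
\bigl(n^{1/4}-n^{1/5}\bigr)\,G_T>\Delta_T+x\Bigr\}\leq\Pb\{\zeta>x\},
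\end{multline*}
where the supremum is over all $T>0$, all mark spaces and all $F\in\scr F_T$.
\end{theorem}

\head{Proof.} Since $Y([0,T])=0$ and $cL=T/L=\sqrt n$, we have
\begin{equation}\label{U}
n^{3/4}\Delta_T=U:=\int_0^T\!\!\int_0^{t-}\e^{-(t-s)/L}\dd Y_s\dd Y_t
-\frac TL\int_0^T\e^{-t/L}\dd Y_t .
\end{equation}
The first term measures overdispersion. The second measures the deficit of
events at the beginning of the record. For $\ell>0$ define the same expression
with $M$ in place of $Y$:
\begin{gather*}
W(\ell)=\int_0^TZ_t(\ell)\dd M_t,\\
Z_t(\ell)=A_t(\ell)-\frac T\ell\,\e^{-t/\ell},\qquad
A_t(\ell)=\int_0^{t-}\e^{-(t-s)/\ell}\dd M_s .
\end{gather*}
We shall show that $W$ is asymptotically Gaussian under the alternatives as well
as under the hypothesis, and that $U-W(L)$ is essentially at least $nG_T$.

\head{Step 1. The martingale part.}

\begin{lemma}\label{L1}
Let $T\to\infty$ along any family of simple point processes whose compensators
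are continuous and satisfy a.s.
\begin{equation}\label{reg}
\bigl|\Lambda(I)-|I|\bigr|\leq T^{2/5}\quad
\text{for all intervals }I\subset[0,T],\ |I|\leq\sqrt T .
\end{equation}
Then $\Pb\{\sup_t|Z_t(\sqrt T)|\leq2\sqrt T\}\to1$,
\ $T^{-3/4}W(\sqrt T)\Longrightarrow\ca N(0,1)$, and in probability
$$
T^{-3/2}\!\int_0^T\! Z_t(\sqrt T)^2\dd\Lambda_t\to1,\qquad
T^{-3/4}\!\!\sup_{|\ell-\sqrt T|\leq T^{3/8}}\!\bigl|W(\ell)-W(\sqrt T)\bigr|\to0 .
$$
\end{lemma}

\noindent{\it Proof.} By \eqref{reg}, $\Lambda(I)\leq2|I|+\sqrt T$ for all $I$,
and both $\Lambda_T/T$ and $X_T/T$ tend to $1$ in probability. Let $\sigma$ be
the first time $t$ at which the inequality in \eqref{mod} fails for some
$I\subset[0,t]$. Then $\Pb\{\sigma\leq T\}\to0$. From
$$
A_t(\ell)=\int_0^\infty\ell^{-1}\e^{-u/\ell}\,M\bigl((t-u,t)\cap[0,T]\bigr)\dd u
$$
we get, for $t\leq\sigma\wedge T$ and $|\ell-\sqrt T|\leq T^{3/8}$,
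\begin{equation}\label{A}
|A_t(\ell)|+\sqrt T\,|\partial_\ell A_t(\ell)|\lesssim T^{1/4}.
\end{equation}
This proves the bound on $Z$.

Take $\ell=\sqrt T$. The It\^o formula gives
$$
\frac2\ell\int_0^TA_t^2\dd t=X_T+2\int_0^TA_t\dd M_t-A_{T+}^2 .
$$
The stochastic integral stopped at $\sigma$ has variance $\lesssim T^{3/2}$.
Hence $\int_0^TA_t^2\dd t=T^{3/2}(1/2+o_P(1))$. Now divide $[0,T]$ into equal
cells of length asymptotic to $T^{0.45}$. Each cell $I$ has
$\Lambda(I)=|I|(1+O(T^{-0.05}))$. Suppose $\sigma>T$. As
${\rm d}A=-A\dd t/\ell+{\rm d}M$, the oscillation of $A$ on a cell is
$\lesssim T^{0.225}$, and that of $A^2$ is $\lesssim T^{0.475}$. Therefore
\begin{gather*}
\Bigl|\int_0^TA_t^2\,({\rm d}\Lambda_t-{\rm d}t)\Bigr|\lesssim T^{1.475},\qquad
\sqrt T\int_0^T|A_t|\,\e^{-t/\ell}\dd\Lambda_t\lesssim T^{5/4},\\
T\int_0^T\e^{-2t/\ell}\dd\Lambda_t=T^{3/2}\bigl(1/2+o(1)\bigr).
\end{gather*}
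These estimates give the limit of $T^{-3/2}\int Z^2{\rm d}\Lambda$. The central
limit theorem applies to the martingale stopped at $\sigma$, whose normalized
jumps are at most $2T^{-1/4}$.

Finally, let $W^\sigma(\ell)$ be the integral $W(\ell)$ stopped at $\sigma$. We
have
$\partial_\ell Z_t=\partial_\ell A_t+T\ell^{-2}(1-t/\ell)\e^{-t/\ell}$, so
\eqref{A} yields $\Ex(\partial_\ell W^\sigma(\ell))^2\lesssim\sqrt T$.
Integration in $\ell$ gives
$\Ex\sup|W^\sigma(\ell)-W^\sigma(\sqrt T)|\lesssim T^{3/8+1/4}=o(T^{3/4})$.
\qed

We can now prove (i). Choose the unit of time so that $\Lambda_t=t$. Then
$c=1+O_P(T^{-1/2})$, $L=\sqrt T+O_P(1)$ and $Y(I)=M(I)+(1-c)|I|$. By
\eqref{mod}, $\Gamma_T=O_P(T^{1/4}\sqrt{\ln T})$. With
$k(t)=\int_0^T\e^{-|t-s|/L}\dd s$ we have
$$
U-W(L)=(1-c)\int_0^T k\dd M+\frac{(1-c)^2}2\int_0^T k\dd t
-(1-c)\frac TL\int_0^T\e^{-t/L}\dd t .
$$
The function $k$ is concave and at most $2L$, so
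$|\int k\dd M|\leq2L\sup_I|M(I)|=O_P(T)$. Hence $U-W(L)=O_P(\sqrt T)$, and (i)
follows from Lemma~\ref{L1}.

\head{Step 2. Reductions.} In proving (ii) we may assume that $F$ is bounded.
Indeed, thinning with $F\wedge k$ gives the same events as thinning with $F$
once $k$ exceeds the heights $y$ of the finitely many accepted points. The Gini
indices converge by dominated convergence. The inequality involving $G_T$ in
(ii) is strict, so Fatou's lemma applies. No estimate below depends on $\sup F$.

Next we show that, if the scan accepts, then $n$ is almost deterministic.

\begin{lemma}\label{L2}
For all $T$, $F$ and $n_0$ there is a nonrandom integer $N\geq n_0$ such that
$$
\Pb_F\bigl\{n\geq n_0,\ \Gamma_T\leq n^{1/4}\ln n,\ n\notin[N,N+N^{7/8}]\bigr\}
\longrightarrow0
$$
as $n_0\to\infty$, uniformly in $T$ and $F$.
\end{lemma}

\noindent{\it Proof.} Put $p_k=\Pb_F\{X_{T/\sqrt k}>\sqrt k+k^{1/4}\ln k\}$.
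Consider $\lfloor\sqrt k\rfloor$ consecutive intervals of length $T/\sqrt k$.
Every history contains the empty one. So each of these intervals has more than
$\sqrt k+k^{1/4}\ln k$ events with conditional probability at least $p_k$ given
its past. Thus
$$
\Pb_F\{n=k,\ \Gamma_T\leq k^{1/4}\ln k\}\leq(1-p_k)^{\lfloor\sqrt k\rfloor}.
$$
Let $N$ be the least $k\geq n_0$ with $p_k\leq k^{-1/4}$. The values
$n_0\leq n<N$ contribute at most
$\sum_{k\geq n_0}\exp\{-k^{-1/4}\lfloor\sqrt k\rfloor\}\to0$. If there is no
such $k$, this sum covers all $n\geq n_0$ and we take $N=n_0$. Otherwise,
suppose that $n>N+N^{7/8}$ and the scan accepts. Divide $[0,T/\sqrt N]$ into at
most $2\sqrt{n/N}$ intervals of length at most $L$. For large $n_0$ we obtain
$$
X_{T/\sqrt N}\geq\frac n{\sqrt N}\bigl(1-2n^{-1/4}\ln n\bigr)
>\sqrt N+N^{1/4}\ln N .
$$
This has probability $p_N\leq n_0^{-1/4}$.
\qed

Choose the unit of time so that $T=N$. It remains to consider an arbitrary
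sequence of bounded rules with $T\to\infty$, on the event
$$
\Omega=\bigl\{T\leq n\leq T+T^{7/8},\ \Gamma_T\leq n^{1/4}\ln n\bigr\}\cap\ca M_T .
$$
On $\Omega$ the variable $c$ takes at most $T$ values, all in $[1,1+T^{-1/8}]$.
Moreover
$$
T/2\leq L^2\leq T,\qquad|L-\sqrt T|\leq T^{3/8},\qquad
\Lambda_T\leq3T,\qquad|\Lambda_T-n|\lesssim\sqrt T .
$$
We fix
$$
u_*=\sqrt T\,\ln^2T,\qquad K=T^{0.3},\qquad\eta=T^{-0.06},\qquad\theta=T^{-0.7},
$$
and put $H(I)=\Lambda(I)-c|I|$, so that $Y=M+H$. On $\Omega$, an interval with
$|I|\leq u_*$ has $|Y(I)|\lesssim T^{1/4}$ and hence $X(I)\lesssim\sqrt T$. Then
\eqref{mod} gives $\Lambda(I)\lesssim\sqrt T$ and $|M(I)|\lesssim T^{1/4}$.
So, for large $T$,
\begin{equation}\label{good}
|M(I)|\leq K,\quad|H(I)|\leq K\qquad
\text{on }\Omega,\ \text{for all }I\subset[0,T],\ |I|\leq u_* .
\end{equation}

\head{Step 3. One window.} In this step $c\in[1,2]$ and $u\in(0,u_*]$ are fixed
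numbers. We run the thinning on $(0,u]$ from an arbitrary initial history
$\omega$. Write $\Lambda=\Lambda_u$, $M=M_u$, $H=\Lambda-cu$, and let
$$
\Phi(v,a,y)=\ind{y<\lambda_v(a)}
$$
be the indicator of the acceptance region. We regard $\Phi$ as an element of
$L^2([0,u]\times\Am\times\RR_+)$, with norm $\|\cdot\|$. The point of this
representation is that $L^1$ distances between intensities become squared
Hilbert distances, and so the Gini index becomes a variance.

Let $\Phi^0,\Lambda^0$ be built from the same $\Pi$ and the empty history. Then
$\Phi^0\leq\Phi$. Choose a quantile $q_u\geq0$, not depending on $c$, such that
$$
\Pb\{\Lambda^0>q_u\}\leq\eta\leq\Pb\{\Lambda^0\geq q_u\},
$$
and put
\begin{gather*}
b=cu+K,\qquad d=cu-(q_u\wedge b)\geq-K,\\
\psi=(-K)\vee(H\wedge K),\qquad p=\Pb\{|H|>K\}.
\end{gather*}
The next lemma is the heart of the proof. Its first term will be paid for by
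the overdispersion, and the term $d$ by the initial deficit.

\begin{lemma}\label{L3}
There is a nonrandom function $f$, not depending on $\omega$, with
$0\leq f\leq1$ and $\int f\leq b$, such that for every $\omega$ we have
$\Ex[M\psi]\geq0$ and
$$
\Ex\bigl\|\Phi\,\ind{|H|\leq K}-f\bigr\|^2
\leq(1+\eta)\,\Ex[M\psi]+d+\frac{5\,\Ex|\psi|+13\,bp}\eta .
$$
\end{lemma}

\noindent{\it Proof.} Put $\tilde\Phi=\Phi\,\ind{|H|\leq K}$ and
$\bar\Phi=\Ex\tilde\Phi$. Note that $\|\tilde\Phi\|^2\leq b$. The left side
equals $\Ex\|\tilde\Phi-\bar\Phi\|^2+\|\bar\Phi-f\|^2$, and we bound the two
terms in turn.

We have $M=\sum_{z\in\Pi}\Phi(z)-\int\Phi(z)\dd z$. Adding $z$ to $\Pi$ does not
change $\Phi(z)$, and if $\Phi(z)=0$ it changes nothing. So the Mecke formula
gives
\begin{equation}\label{mecke}
\Ex[M\psi]=\Ex\int\Phi(z)\,\nabla_z\psi\dd z=\Ex\int\nabla_z\psi\dd z\geq0 .
\end{equation}
The functional $\kappa=\ind{H>K}-\ind{H<-K}$ is increasing and $\Ex\kappa^2=p$.
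Write $\nabla_z\tilde\Phi=\alpha_z+\beta_z$, where $\alpha_z$ is the part on
$\{\nabla_z\kappa=0\}$ and $\beta_z$ the part on $\{\nabla_z\kappa\geq1\}$.

If $\nabla_z\kappa=0$, there are two cases. Either $|H|>K$ both before and after
the addition of $z$, and then $\alpha_z=0$. Or $|H|\leq K$ both times, and then
$\alpha_z=\nabla_z\Phi$ is, by monotonicity, the indicator of a set of measure
$\nabla_z\Lambda=\nabla_z\psi$. If $\nabla_z\kappa\geq1$, at most one of the two
values of $\tilde\Phi$ is nonzero. Hence
$$
\|\alpha_z\|^2\leq\nabla_z\psi,\qquad\|\beta_z\|\leq\sqrt b\;\nabla_z\kappa ,
$$
and consequently
$$
\bigl\|\Ex[\nabla_z\tilde\Phi\,|\,\Pi_t]\bigr\|^2
\leq(1+\eta)\,\Ex[\nabla_z\psi\,|\,\Pi_t]
+\frac{2b}\eta\,\bigl(\Ex[\nabla_z\kappa\,|\,\Pi_t]\bigr)^2 .
$$
Apply \eqref{var} to $\tilde\Phi$ and to $\kappa$, and use \eqref{mecke}:
\begin{equation}\label{variance}
\Ex\|\tilde\Phi-\bar\Phi\|^2\leq(1+\eta)\,\Ex[M\psi]+2bp/\eta .
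\end{equation}

The event $\ca I=\{\Lambda^0\geq q_u\}$ is increasing and has probability at
least $\eta$. Define
$$
f=\Ex\bigl[\Phi^0\,\ind{\Lambda^0\leq b}\,\big|\,\ca I\bigr].
$$
Let $B$ be the nonrandom set where $f>\bar\Phi$. Both functions take values in
$[0,1]$, so
\begin{equation}\label{split}
\|\bar\Phi-f\|^2\leq\int|\bar\Phi-f|
=\int\bar\Phi-\int f+2\int_B(f-\bar\Phi).
\end{equation}
Since $\Lambda^0>b$ implies $H>K$, we have
$$
\int f\geq(q_u\wedge b)-bp/\eta,\qquad\int\bar\Phi\leq cu+\Ex|\psi| .
$$
Now introduce the increasing functionals $\Sigma_1=b\wedge\int_B\Phi$ and
$\Sigma_2=b\wedge\int_{B^c}\Phi$. As $\Phi^0\leq\Phi$,
$$
\int_Bf\leq\Ex[\Sigma_1|\,\ca I],\qquad\int_B\bar\Phi\geq\Ex\Sigma_1-bp .
$$
The Harris inequality gives $\Ex[\Sigma_2|\,\ca I]\geq\Ex\Sigma_2$. The variable
$\Sigma=\Sigma_1+\Sigma_2-cu$ equals $\psi$ when $|H|\leq K$, and always
$|\Sigma|\leq2b$. Therefore
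$$
\int_B(f-\bar\Phi)\leq bp+\Ex[\Sigma\,|\,\ca I]-\Ex\Sigma
\leq bp+\frac2\eta\bigl(\Ex|\psi|+2bp\bigr).
$$
Substitution in \eqref{split} yields
$\|\bar\Phi-f\|^2\leq d+(5\,\Ex|\psi|+11\,bp)/\eta$. Adding \eqref{variance}
completes the proof.
\qed

We need an exponential form of this inequality, which can be multiplied along
the trajectory. Put
\begin{gather*}
V=\|\Phi-f\|^2,\qquad\xi=(1-2\eta)V-MH-H^2/2,\\
\ca G=\{|H|\leq K,\ |M|\leq K\}.
\end{gather*}

\begin{lemma}\label{L4}
For large $T$ and all $c$, $u$, $\omega$ as above,
$$
\Ex\bigl[\exp\{\theta(\xi-d-2\eta K)\}\,\chi_{\ca G}\bigr]\leq1 .
$$
\end{lemma}

\noindent{\it Proof.} Let $p'=\Pb(\ca G^c)\geq p$. For large $T$ we have
$b\leq3u_*\leq K^2/2$. Let $M'$ be the value at time $u$ of the martingale $M_v$
stopped when $\Lambda_v$ reaches $b$. If this happens, then $\psi=K$. Thus
$\psi$ is known at the stopping time, and $\Ex[M\psi]=\Ex[M'\psi]$. Also $M'=M$
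a.s.\ on $\ca G$. Since $K^2/b\geq T^{0.1}/(3\ln^2T)$, the Bernstein inequality
gives $K\,\Ex(|M'|-K)_+\leq1$. Hence
$$
\Ex[M\psi]\leq\Ex[MH\chi_{\ca G}]+K^2p'+1,\qquad
\Ex|\psi|\leq\Ex[|H|\chi_{\ca G}]+Kp' .
$$
Multiply the inequality of Lemma~\ref{L3} by $1-\eta$ and use
$$
(1-\eta)d\leq d+\eta K,\qquad5|H|/\eta\leq H^2/4+25/\eta^2,\qquad
1+25/\eta^2\leq\eta K .
$$
We obtain
$$
\Ex\bigl[(\xi+\eta V+H^2/4)\,\chi_{\ca G}\bigr]\leq d+2\eta K+13K^2p'/\eta .
$$
On $\ca G$ we have $V\leq2b\leq K^2$, so $|\xi|\leq3K^2$ and
$\xi^2\leq2K^2V+5K^2H^2$. As $\theta K^2/\eta=T^{-0.04}\to0$, for large $T$ it
follows that $\theta|\xi|\leq1$ and $\theta\xi^2\leq\eta V+H^2/4$ on $\ca G$.
The bound $\e^x\leq1+x+x^2$ for $|x|\leq1$ now gives
$$
\Ex\bigl[\e^{\theta\xi}\chi_{\ca G}\bigr]
\leq1-p'+\theta(d+2\eta K)+13\,\theta K^2p'/\eta
\leq\e^{\theta(d+2\eta K)} .
$$
\qed

\head{Step 4. The whole trajectory.} Let $I_{s,u}=(s,s+u]\cap[0,T]$. We have
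$$
\int_\RR\bigl[Y(I_{s,u})^2-X(I_{s,u})\bigr]\dd s
=2\int_0^T\!\!\int_0^{t-}(u-t+t')_+\dd Y_{t'}\dd Y_t
$$
and $\int_0^\infty L^{-2}\e^{-u/L}(u-\tau)_+\dd u=\e^{-\tau/L}$. Also
$\int_0^T\e^{-t/L}\dd Y_t=\int_0^\infty L^{-1}\e^{-u/L}Y(I_{0,u})\dd u$. The same
identities hold with $M$ in place of $Y$. Subtracting, we get from \eqref{U}
\begin{equation}\label{R}
\begin{gathered}
U-W(L)=\int_0^\infty L^{-2}\e^{-u/L}R_u\dd u,\\
R_u=\int_\RR\Bigl[M(I_{s,u})H(I_{s,u})+\tfrac12H(I_{s,u})^2\Bigr]\dd s
-T\,H(I_{0,u}).
\end{gathered}
\end{equation}

Fix $u\leq u_*$. For each possible value of $c$ and each $s\in[0,T-u]$, let
$V_s,\xi_s,\ca G_s$ be the objects of Step 3 for the window $(s,s+u]$. Put
$$
J_u(c)=\int_0^{T-u}(\xi_s-d-2\eta K)\dd s .
$$
We make three estimates.

(a) For fixed $s\in[0,u)$, apply Lemma~\ref{L4} conditionally on the past to the
consecutive windows which start at $s,s+u,s+2u,\dots$ By \eqref{good}, all the
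events $\ca G_{s+ju}$ occur on $\Omega\cap\{n=cT\}$. Averaging over $s$ and using
Jensen's inequality, we find
$$
\Ex\bigl[\e^{\theta J_u(c)/u}\,\chi_{\Omega\cap\{n=cT\}}\bigr]\leq1 .
$$
Sum over the at most $T$ values of $c$. From now on $c=n/T$ is random again and
$J_u=J_u(c)$. Jensen's inequality gives
$$
\Ex\bigl[(J_u)_+\chi_\Omega\bigr]\leq(u/\theta)\ln(1+T)\lesssim T^{1.2}.
$$

(b) Let $\varphi_t(a,y)=\ind{y<\lambda_t(a)}$ and $f_v=f(v,\cdot,\cdot)$. In
$L^2(\Am\times\RR_+)$ we have
$\|\varphi_t-\varphi_{t'}\|^2=\|\lambda_t-\lambda_{t'}\|_{L^1(m)}$. The mean
minimizes the mean squared distance, so
\begin{align*}
\int_0^{T-u}V_s\dd s&\geq\int_0^u\!\!\int_u^{T-u}\|\varphi_t-f_v\|^2\dd t\dd v\\
&\geq\frac u{2T}\int_u^{T-u}\!\!\int_u^{T-u}
\|\lambda_t-\lambda_{t'}\|_{L^1(m)}\dd t\dd t' .
\end{align*}
On $\Omega$ each of the two omitted end intervals has $\Lambda$-measure at most
$3u_*$, and $\Lambda_T\leq3T$. Hence the last expression is at least
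$u\Lambda_TG_T-Cu_*^2$.

(c) Call a possible value $c$ {\sl admissible} if $q_u\geq cu-K$ for all
$u\leq u_*$. If some value is not admissible, let $c_1$ be the least one, and
choose $u_1$ with $q_{u_1}<c_1u_1-K$. On $\Omega\cap\{c\geq c_1\}$ we have
$\Lambda_{u_1}>q_{u_1}$ by \eqref{good}. This has probability at most $\eta$,
because the observed process starts from the empty history. So
$\Omega'=\Omega\cap\{c\text{ is admissible}\}$ satisfies
$\Pb(\Omega\setminus\Omega')\leq\eta$. On $\Omega'$,
$$
d+H(I_{0,u})=\Lambda_u-(q_u\wedge b)\leq2K\,\ind{\Lambda_u>q_u},
$$
and the right side has expectation at most $2K\eta$.

In $R_u$, the incomplete windows ($s<0$ or $s>T-u$) contribute at least $-uK^2$
on $\Omega$, since $MH+H^2/2\geq-M^2/2$. By the definition of $J_u$ and by
\eqref{good}, on $\Omega$
$$
R_u\geq(1-2\eta)\int_0^{T-u}V_s\dd s-J_u-(T-u)\bigl(d+H(I_{0,u})\bigr)
-2T\eta K-2uK^2 .
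$$
Here $T\eta K=T^{1.24}$ and $uK^2\lesssim T^{1.1}$. So (a), (b) and (c) imply
$$
\sup_{u\leq u_*}\Ex\Bigl[\bigl((1-2\eta)\,u\Lambda_TG_T-R_u\bigr)_+\,
\chi_{\Omega'}\Bigr]\lesssim T^{1.24}.
$$

Insert this in \eqref{R}. On $\Omega'$ the weight is at most $2/T$, so the total
error over $u\leq u_*$ has expectation $\lesssim T^{0.74}$. The range $u>u_*$
contributes $o(1)$, because $|R_u|\leq C(T+u)T^2$ and $u_*/L\geq\ln^2T$. Finally,
$\int_0^{u_*}uL^{-2}\e^{-u/L}\dd u\geq1-\eta$ and $\Lambda_T\geq(1-\eta)n$ for
large $T$. Thus
\begin{equation}\label{final}
U\geq W(L)+(1-4\eta)\,nG_T-o_P(T^{3/4})\qquad\text{on }\Omega'.
\end{equation}

It remains to treat $W(L)$. Stop the process at the first time $t$ when
$|\Lambda(I)-|I||$ reaches $T^{2/5}$ for some $I\subset[0,t]$ with
$|I|\leq\sqrt T$, and continue it by an independent unit Poisson process. The
new process satisfies \eqref{reg}. It coincides with the original one on
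$\Omega$, where $|\Lambda(I)-|I||\leq K+T^{3/8}<T^{2/5}$. By Lemma~\ref{L1} there
are variables $\zeta_T\Longrightarrow\ca N(0,1)$ such that
$n^{-3/4}W(L)=\zeta_T+o_P(1)$ on $\Omega$. Since $4\eta\leq n^{-1/20}$ for large
$T$, \eqref{final} gives
$$
\Delta_T\geq\zeta_T+\bigl(n^{1/4}-n^{1/5}\bigr)G_T-o_P(1)\qquad\text{on }\Omega'.
$$
Up to an event of vanishing probability, the event in (ii) therefore implies
$\zeta_T<-x+o_P(1)$. The theorem is proved.
\qed

\noindent{\it Remark 1.} Put
$$
\bar G_T=\frac{(\Delta_T+z_\varepsilon)_+}{n^{1/4}-n^{1/5}}
\quad\text{if }n\geq2\text{ and }\Gamma_T\leq n^{1/4}\ln n,\qquad
\bar G_T=1\quad\text{otherwise}.
$$
By Theorem~\ref{T1},
$\sup_F\Pb_F\{n\geq n_0,\ G_T>\bar G_T\}\leq\varepsilon+o(1)$ as
$n_0\to\infty$. So $\bar G_T$ is an upper confidence bound for $G_T$, and hence
for the prediction skill $D_T$. Under $\scr H_0$ it is $O_P(n^{-1/4})$. It holds
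even if the marks are hidden from the statistician but known to the forecaster.

\section{Least favorable alternative}

Fix $S_*>0$. Let $\scr K_\varepsilon$ be the class of tests $\phi_T$ with
$\limsup_{T\to\infty}\Ex\phi_T\leq\varepsilon$ under the single Poisson law
$F\equiv S_*$. These tests may use $S_*$ and the marks. The mark space may vary
with $T$. By Theorem~\ref{T1}, $\hat\phi_T\in\scr K_\varepsilon$ whatever $S_*$
is.

Without ergodicity $G_T$ need not be close to a constant. We therefore count as
an error of the second kind any acceptance of a trajectory in the event
$$
\ca A_T(r)=\bigl\{n\geq\ln T,\ G_T\geq r\,n^{-1/4}\bigr\},
$$
where the first condition only excludes nearly empty records. The guaranteed
power of a test is
$$
B_T(r,\phi_T)=1-\sup_{F\in\scr F_T}\Ex_F\bigl[(1-\phi_T)\,\chi_{\ca A_T(r)}\bigr].
$$
For any rules with $\Pb_F(\ca A_T(r))\to1$, the ordinary power is at least
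$B_T(r,\phi_T)-o(1)$. The alternatives constructed below are of this kind, so
the result has the same meaning for the ordinary power.

\bigskip\noindent
{\bf Definition 1.} We call $\phi_T^*\in\scr K_\varepsilon$ {\sl asymptotically
uniformly maximin} if every $\phi_T\in\scr K_\varepsilon$ satisfies
$$
\liminf_{T\to\infty}\ \inf_{r\geq0}\
\bigl[B_T(r,\phi_T^*)-B_T(r,\phi_T)\bigr]\geq0 .
$$

This is the analogue of Definition 2 of Dachian and Kutoyants (2006), with no
bound on the memory and no iterated limit.

\begin{theorem}\label{T2}
The test $\hat\phi_T$ is asymptotically uniformly maximin, and uniformly in
$r\geq0$
$$
B_T(r,\hat\phi_T)\longrightarrow\hat\beta(r)=\Pb\{\zeta>z_\varepsilon-r\}.
$$
The same is true if $G_T$ is replaced by $D_T$, and also if $\scr F_T$ is
replaced by any subclass containing the linear rules \eqref{hawkes} with
$\mu>0$, $0\leq g\leq S_*$ and $\int g<1$.
\end{theorem}

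\head{Proof.} Let $\delta>0$. For large $T$, the event
$\{\hat\phi_T=0\}\cap\ca A_T(r)$ is contained in the event of
Theorem~\ref{T1}(ii) with $x=r-z_\varepsilon-\delta$ and
$n_0=\lceil\ln T\rceil$. Hence $\liminf B_T(r,\hat\phi_T)\geq\hat\beta(r)$. This
remains true for $D_T\leq G_T$ and for subclasses. The functions
$B_T(\cdot,\phi_T)$ are nondecreasing, and $\hat\beta$ is continuous with limit
$1$. So it is enough to prove, for each fixed $r$ and
$\phi_T\in\scr K_\varepsilon$, that
\begin{equation}\label{upper}
\limsup_{T\to\infty}B_T(r,\phi_T)\leq\hat\beta(r),
\end{equation}
using only $D_T$ and the stated linear rules. Under these rules the marks are
i.i.d.\ and independent of the times, so we ignore them. We choose the unit of
time so that $S_*=1$.

Fix $r'>r$ and put $\rho=r'T^{-1/4}$ and $h(t)=T^{-1/2}\e^{-t/\sqrt T}$. Let
$\mathbf Q$ be the law of the process \eqref{hawkes} with $\mu=1-\rho$ and
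$g=\rho h$. In the notation of Lemma~\ref{L1} with $M_t=X_t-t$, its intensity is
exactly $1+\gamma_t$, where $\gamma_t=r'T^{-3/4}Z_t(\sqrt T)$. Under the Poisson
law Lemma~\ref{L1} gives $\sup|\gamma_t|\to0$ and $\int_0^T\gamma_t^2\dd t\to
r'^2$ in probability. Then $\int_0^T\gamma_t^4\dd t\to0$, and so
$\int_0^T\gamma_t^2\dd X_t\to r'^2$. The log-likelihood ratio is therefore
$$
\int_0^T\ln(1+\gamma_t)\dd X_t-\int_0^T\gamma_t\dd t
=r'\,T^{-3/4}W(\sqrt T)-\frac{r'^2}2+o_P(1).
$$
The Neyman--Pearson lemma and Le Cam's third lemma (van der Vaart (1998),
Chapters 6 and 15) yield
\begin{equation}\label{NP}
\limsup_{T\to\infty}\Ex_{\mathbf Q}\,\phi_T\leq\hat\beta(r').
\end{equation}

The intensity under $\mathbf Q$ is too flat for $\ca A_T(r)$ to occur. We show
that $\mathbf Q$ is nevertheless almost a mixture of laws for which it does
occur. Divide $\RR_+$ into cells $C_j=[j/k,(j+1)/k)$ and let
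$\pi_j=\int_{C_j}h$. Regard each cell as a circle and choose in it an arc $B_j$
of length $\rho\pi_j$, uniformly at random and independently. Let $g$ be the
indicator of $\bigcup_jB_j$, so that $\int g=\rho$. Denote by $\Pb_g$ the law of
\eqref{hawkes} with this kernel and $\mu=1-\rho$.

We use the cluster representation of Hawkes and Oakes (1974). Immigrants arrive
on $[0,T]$ at rate $1-\rho$. Each is the root of a Galton--Watson tree with
Poisson$(\rho)$ offspring, and the edges carry independent delays of density
$g/\rho$. The forest is a.s.\ finite, and its law is the same for every $g$ and
for $\mathbf Q$. A delay is generated by choosing a cell $j$ with probability
$\pi_j$ and then a uniform point of $B_j$. For fixed $T$, the probability that
two edges choose the same cell tends to $0$ as $k\to\infty$. If all the cells
differ, then after averaging over the arcs the delays are independent and
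uniform in their cells. Since $\sum_jk\pi_j\chi_{C_j}\to h$ in $L^1$, the average
of $\Pb_g$ tends to $\mathbf Q$ in total variation. Choose $k=k(T)$ so that this
distance is at most $1/T$. By \eqref{NP} there are kernels $g=g_T$ of this form
with $\limsup\Ex_g\phi_T\leq\hat\beta(r')$.

Under $\Pb_g$ the expected number of non-immigrants is at most $\rho T$. Hence
$X_T/T$ and $X_{T-T^{3/4}}/T$ tend to $1$ in probability. The intensity equals
$1-\rho$ outside a set $B$ of length at most $\rho X_T=o_P(T)$. Moreover
$\int_0^{T^{3/4}}g=\rho(1-o(1))$, so
$$
\Xi:=\Lambda_T-(1-\rho)T=\sum_i\int_0^{T-t_i}g(t)\dd t=\rho T\,(1+o_P(1)).
$$
Consequently
$$
D_T\geq\frac{\Lambda(B)}{\Lambda_T}-\frac{|B|}T
=\frac\Xi{\Lambda_T}\Bigl(1-\frac{|B|}T\Bigr)=r'n^{-1/4}(1+o_P(1)).
$$
Thus $\Pb_g\{n\geq\ln T,\ D_T\geq rn^{-1/4}\}\to1$, and
$\limsup B_T(r,\phi_T)\leq\hat\beta(r')$. Letting $r'\downarrow r$ proves
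\eqref{upper}.
\qed

\noindent{\it Remark 2.} Neither monotonicity nor the empty start can be
dropped. Let $s(t)$ take the values $1/2$ and $3/2$, independently and with
equal probabilities, on cells of length $T^{-2}$. The Poisson process of
intensity $s$ has $G_T\to1/4$. Yet its law, averaged over $s$, is within
$O(1/T)$ of the unit Poisson law in total variation, since each cell contributes
$O(T^{-4})$. So no test of the unit Poisson law has power exceeding its size in
the limit against all such $s$. If one unobserved event at time $-T$ is allowed,
this process is generated by \eqref{hawkes} with $\mu=1/2$ and
$g(t)=(s(t-T)-1/2)\ind{T<t\leq2T}$. If instead \eqref{mono} is dropped, the same
conclusion holds for the rule with $F(\emptyset)=1$ and
$F(\omega)=s(\text{largest age in }\omega)$.

\section{Linear alternative and testing of dependence}

For linear rules there is a more familiar measure of excitation. Let
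\begin{equation}\label{lin}
\lambda_t(a)=\mu(a)+\sum_{t_i<t}g(t-t_i,a_i,a),\qquad\mu\geq0,\quad g\geq0,
\end{equation}
with both $\mu$ and $g$ unknown. The share of the intensity which is due to
triggering is
$$
\rho_T=\frac{\Lambda_T-T\int\mu\dd m}{\Lambda_T}.
$$
Clearly $G_T\leq\rho_T$, and for flat kernels $G_T$ is much smaller.
Nevertheless the same bounds hold for $\rho_T$.

\begin{proposition}\label{P1}
For the class of all rules \eqref{lin} in $\scr F_T$, Theorems~\ref{T1} and
\ref{T2} remain true with $\rho_T$ in place of $G_T$.
\end{proposition}

\head{Proof.} Give each event a second mark $w$ in the circle
$\RR/T\mathbb Z$ with its uniform probability measure. Consider the
self-exciting rule
$$
\lambda^{(k)}_t(a,w)=\mu(a)+\sum_{t_i<t}g(t-t_i,a_i,a)\;
k\,\ind{w-(t-t_i)\in[0,T/k]\ {\rm mod}\ T}.
$$
Integration in $w$ gives \eqref{lin}. So the law of the points $(t_i,a_i)$ does
not depend on $k$, and the Gini index $G_T^{(k)}$ is a function of these points.
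For a.e.\ $(s,t)$ and large $k$, the arcs used at time $t$ are disjoint from
those used at time $s$. Then
$$
\|\lambda_t^{(k)}-\lambda_s^{(k)}\|_{L^1}
=\|\lambda_t-\mu\|_{L^1}+\|\lambda_s-\mu\|_{L^1},
$$
and the right side is an upper bound for every $k$. By dominated convergence
$G_T^{(k)}\to\rho_T$. Theorem~\ref{T1}(ii) is uniform over mark spaces and
rules, so Fatou's lemma gives it for $\rho_T$. The lower bound on the power of
$\hat\phi_T$ follows as before. The bound \eqref{upper} persists because
$\rho_T\geq D_T$.
\qed

Thus the nonparametric problem of Dachian and Kutoyants has an exact solution
when the baseline is unknown and nothing is assumed about the support, tail,
size or smoothness of the kernel.

\head{Example 2.} Suppose that $J$ point processes are observed, and that the
intensity $\lambda^j_t$ of each is an arbitrary nondecreasing function of the
past of all of them. The hypothesis is that they are independent Poisson
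processes of unknown rates. This is our model with $\Am=\{1,\dots,J\}$ and
$$
G_T=\frac1{2T\Lambda_T}\sum_{j=1}^J\int_0^T\!\!\int_0^T
|\lambda_t^j-\lambda_s^j|\dd s\dd t .
$$
By Theorem~\ref{T2}, the test $\hat\phi_T$ applied to the pooled event times is
asymptotically uniformly maximin. The number $J$ may grow arbitrarily fast with
$T$, and neither the rate nor the constant depends on it. For $J=2$ and linear
intensities this is the mutually exciting model of Remark 3 in Dachian and
Kutoyants (2006), started from the empty history.

\section{Discussions}

For a process observed from its start, monotonicity alone makes the Poisson
hypothesis uniformly testable. The hardest alternatives imitate a Hawkes process
with exponential kernel, branching ratio of order $n^{-1/4}$ and memory
$T/\sqrt n$. The score statistic for this one process, with a scan added, is
optimal against the entire class.

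The results are asymptotic. The exponents in the remainders have not been
optimized, and we report no simulations. For finite samples the threshold can be
calibrated directly, because under $\scr H_0$ and given $n$ the points $t_i/T$
are an ordered uniform sample.

Narrower alternatives can be detected faster than $n^{-1/4}$. Any test of
vanishing size aimed at them may be combined with $\hat\phi_T$ without affecting
Theorem~\ref{T2}. For processes with an unobserved past, Remark 2 shows that
some further assumption is needed. We do not know whether the theorems have an
analogue for self-correcting processes, where \eqref{mono} is reversed and the
monotone coupling is lost.

\section*{References}

\begingroup\small\parindent=0pt\parskip=4pt

Baars, J.R., Can, S.U. and Laeven, R.J.A. (2025). Asymptotically
distribution-free goodness-of-fit testing for point processes.
arXiv:2503.24197.

Barbour, A.D., Holst, L. and Janson, S. (1992). {\it Poisson Approximation}.
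Oxford University Press.

Br\'emaud, P. and Massouli\'e, L. (1996). Stability of nonlinear Hawkes
processes. {\it Ann. Probab.} {\bf 24}, 1563--1588.

Dachian, S. and Kutoyants, Yu.A. (2006). Hypotheses testing: Poisson versus
self-exciting. {\it Scand. J. Statist.} {\bf 33}, 391--408. arXiv:0903.4636.

Daley, D.J. and Vere-Jones, D. (2003). {\it An Introduction to the Theory of
Point Processes}, Vol.~I, 2nd ed. Springer.

Davies, R.B. (1977). Testing the hypothesis that a point process is Poisson.
{\it Adv. Appl. Probab.} {\bf 9}, 724--746.

Fromont, M., Laurent, B. and Reynaud-Bouret, P. (2011). Adaptive tests of
homogeneity for a Poisson process. {\it Ann. Inst. H. Poincar\'e Probab.
Statist.} {\bf 47}, 176--213.

Hardiman, S.J. and Bouchaud, J.-P. (2014). Branching-ratio approximation for the
self-exciting Hawkes process. {\it Phys. Rev. E} {\bf 90}, 062807.

Hawkes, A.G. (1971). Spectra of some self-exciting and mutually exciting point
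processes. {\it Biometrika} {\bf 58}, 83--90.

Hawkes, A.G. and Oakes, D. (1974). A cluster process representation of a
self-exciting process. {\it J. Appl. Probab.} {\bf 11}, 493--503.

Herrera-Mar\'{\i}n, M. (2026). Minimax and adaptive inference for branching
ratios under long memory. arXiv:2609.38267.

Ingster, Yu.I. and Kutoyants, Yu.A. (2007). Nonparametric hypothesis testing for
intensity of the Poisson process. {\it Math. Methods Statist.} {\bf 16},
217--245.

Jacod, J. and Shiryaev, A.N. (2003). {\it Limit Theorems for Stochastic
Processes}, 2nd ed. Springer.

Kling, J.C.F. and Vetter, M. (2024). On goodness-of-fit testing for
self-exciting point processes. arXiv:2407.09130.

Kwieci\'nski, A. and Szekli, R. (1996). Some monotonicity and dependence
properties of self-exciting point processes. {\it Ann. Appl. Probab.} {\bf 6},
1211--1231.

Last, G. and Penrose, M.D. (2011). Poisson process Fock space representation,
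chaos expansion and covariance inequalities. {\it Probab. Theory Related Fields}
{\bf 150}, 663--690.

Lotz, A. (2024). A sparsity test for multivariate Hawkes processes.
arXiv:2405.08640.

Molchan, G.M. (1997). Earthquake prediction as a decision-making problem. {\it
Pure Appl. Geophys.} {\bf 149}, 233--247.

Newman, C.M. (1980). Normal fluctuations and the FKG inequalities. {\it Comm.
Math. Phys.} {\bf 74}, 119--128.

Rubinfeld, R. and Servedio, R.A. (2009). Testing monotone high-dimensional
distributions. {\it Random Structures Algorithms} {\bf 34}, 24--44.

Sansonnet, L. and Tuleau-Malot, C. (2015). A model of Poissonian interactions
and detection of dependence. {\it Statist. Comput.} {\bf 25}, 449--470.

van der Vaart, A.W. (1998). {\it Asymptotic Statistics}. Cambridge University
Press.

Zechar, J.D. and Jordan, T.H. (2008). Testing alarm-based earthquake
predictions. {\it Geophys. J. Int.} {\bf 172}, 715--724.

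\endgroup

\end{document}
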